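# Online Multi-Coloring of $k$-Colorable and Hexagonal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online multi-coloring, also known as incremental frequency allocation. Requests arrive at the vertices of a known graph, and each must receive a color that is not in use at its vertex or at a neighbor. The aim is to use few colors. We prove that, for every $k\ge 2$, the optimal asymptotic competitive ratio on $k$-colorable graphs is exactly $\frac{3k^2-2}{6k-5}$. A deterministic variant of First-Fit attains this ratio, and no randomized algorithm does better. For bipartite graphs the ratio is $\frac{10}{7}$, which solves an open problem of Chrobak, Jeż, and Sgall. For $k\ge3$, the best previous bounds were $\frac32$ and $\frac{k+1}{2}$. For hexagonal graphs, we improve the upper bound from $1.9126$ to $\frac{15}{8}$.

## 1 Introduction

In the multi-coloring problem, each vertex of a graph asks for a number of colors, and adjacent vertices must receive disjoint sets of colors. This is the standard model of frequency allocation in wireless networks, with vertices as cells and colors as frequencies.

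We consider the online version. The graph is known in advance, and requests arrive one at a time, each naming a vertex. The algorithm must at once give that vertex a new color, which is a positive integer held by neither the vertex nor any of its neighbors. Colors are never changed or released.

**Quality measure.** For a request sequence $\sigma$, let $\mathrm A(\sigma)$ be the number of distinct colors used by the algorithm $\mathrm A$, and let $\mathrm{Opt}(\sigma)$ be the smallest number that suffices offline. We call $\mathrm A$ *$R$-competitive* if there is a constant $\lambda$ such that $\mathrm A(\sigma)\le R\cdot\mathrm{Opt}(\sigma)+\lambda$ for all $\sigma$. The *competitive ratio* is the infimum of all such $R$. For a randomized algorithm, we use $\mathbb E[\mathrm A(\sigma)]$, and the adversary is oblivious.

Our positive results bound even the largest color used, with $\lambda$ independent of the graph. Our negative result allows $\lambda$ to depend on the graph.

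**Notation and terminology.** A $k$-colorable graph comes with a partition into $k$ independent sets, called *classes*. Throughout, $k\ge2$ and
$$n=k-1,\qquad D=6n+1,\qquad R_k=\frac{3k^2-2}{6k-5}.$$
The *load* of a vertex is the number of colors it holds. We write $y^+=\max\{y,0\}$.

The total load of any clique is a lower bound on Opt. If the requested vertices induce a bipartite graph, then Opt equals the largest total load of a vertex or an edge, since one side can use the lowest colors and the other side the highest.

A *hexagonal graph* is an induced subgraph of the triangular lattice. We treat missing lattice vertices as vertices of load $0$. The lattice has three classes, and the neighbors of a vertex form a 6-cycle alternating between the two other classes.

**Algorithms.** Both of our algorithms divide the colors into consecutive blocks of equal size, called *levels* $1,2,\dots$. For each request, a rule declares certain colors *eligible*. The request receives the lowest eligible color that is held by neither its vertex nor a neighbor.

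*Biased-Fit* is for $k$-colorable graphs. Each level has $3k^2-2$ colors: $3n$ *private* colors for each class, one color *biased* towards each class, and $2n$ *common* colors. For the $\ell$th request to a vertex of class $c$, the eligible colors on level $b$ are

- the private colors of $c$;
- the color biased towards $c$, if $Db\le 2\ell$;
- the colors biased towards other classes, if $Db\le \ell$;
- the common colors, if $Db\le \frac32\ell$.

*Borrow-Fit* is for hexagonal graphs. Each level has $90$ colors, of which $27$ are *common*. Each class *owns* $21$ of the others: $17$ are *private*, and $2$ are *lent* to each of the two other classes. For a request to a vertex $v$ of class $c$, the eligible colors on level $b$ are

- the colors owned by $c$;
- the colors lent to $c$ by a class $c'$, if $v$ and its three neighbors in the third class all have load at least $24b$ already;
- the common colors, if $v$ already holds at least $21b$ non-common colors.

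**Previous results.** On paths, the optimal competitive ratio is $\frac43$ [2, 4]. Chan, Chin, Ye, and Zhang [1] gave an algorithm, Hybrid, which is $\frac{k+1}{2}$-competitive on $k$-colorable graphs. For hexagonal graphs, they proved an upper bound of $1.9126$ and a lower bound of $\frac32$.

The closest work is that of Chrobak, Jeż, and Sgall [3]. They showed that the optimal deterministic ratio on bipartite graphs lies between $\frac{10}{7}$ and $\frac{18-\sqrt5}{11}\approx1.433$. They left the exact value open, and they also asked for better bounds on $k$-partite graphs, noting that no lower bound above $\frac32$ was known for any $k$. Their reduction to set families, called *F-systems*, does not give lower bounds for $k\geq3$. We know of no later improvement of these bounds.

**Our contribution.** We prove that the optimal competitive ratio on $k$-colorable graphs is $R_k$, with or without randomization. The first values are $\frac{10}{7}$, $\frac{25}{13}$, and $\frac{46}{19}$, and $R_k-\frac k2$ tends to $\frac5{12}$. We also prove that Borrow-Fit is $\frac{15}{8}$-competitive on hexagonal graphs. We do not determine the optimal ratio for that class.

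Our approach resembles the charging technique that Favrholdt and Mikkelsen [5] used for online edge coloring of paths and trees, and which goes back to [6]. There, edges with a surplus pay for edges with a deficit, so that a global bound reduces to a local inequality. We charge colors in order to prove a negative result: the surplus left by the class that is favored on a color pays for all other classes. For hexagonal graphs our argument is similar to their analysis of First-Fit, in which a high color forces lower colors nearby, and these pay for the colors it blocks.

Several ingredients come from other papers. The three kinds of colors in Biased-Fit, and the conflict relation in Section 2, are taken from [3] and extended to $k$ classes. The algorithm in [3] uses the golden ratio for both of the thresholds that we set to $2$ and $\frac32$. The graph in Lemma 1 is a variant of Zykov's construction [9]. Borrow-Fit combines the private and common colors of Hybrid with borrowing from the third class, an idea from the offline algorithms of [7, 8].

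## 2 A Charging Technique for Proving Negative Results

Fix an integer $T\ge2$. A *state* is a triple $(c,t,\ell)$, where $c$ is a class and $1\le\ell\le t\le T$ are integers. It represents a vertex of class $c$ that reaches load $\ell$ while Opt is at most $t$. Two states $(c,t,\ell)$ and $(c',t',\ell')$ *conflict* if
$$c\ne c'\quad\text{and}\quad \ell+\ell'\le\max\{t,t'\}.$$

For $k\ge3$, simply joining conflicting states by edges creates triangles, which increase Opt. The next lemma enforces all conflicts while requesting only the vertices of a forest.

**Lemma 1.** *There is a finite $k$-colorable graph $G_T$ with the following property. Suppose that a possibly randomized algorithm is $R$-competitive on $G_T$, where $1\le R\le k$. Then there are an integer $N\ge1$, random sets of colors $U_1\subseteq\dots\subseteq U_T$, and a random set $F(c,t,\ell)\subseteq U_t$ for each state, such that*

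1. *conflicting states always have disjoint sets;*
2. $\mathbb E|F(c,t,\ell)|\ge(\ell-1)N$*;*
3. $\mathbb E|U_t|\le(Rt+1)N$*.*

*Proof.* List the states as $s_j=(c_j,t_j,\ell_j)$, $1\le j\le J$, with $t_j$ non-decreasing. Let $I_j$ be the set of indices $i<j$ such that $s_i$ conflicts with $s_j$. Set $\eta=1/(4kT)$, and choose an integer $M\geq1$ with
$$JT(1-\eta)^M/\eta\le\tfrac12 .$$
Let $h_j=(M+1)^{J-j}$, and note that $h_i>M\sum_{j>i}h_j$.

The graph has layers $V_1,\dots,V_J$. The layer $V_j$ has one vertex for each tuple $(a,(X_i)_{i\in I_j})$, where $1\le a\le h_j$ and $X_i$ is an $M$-element subset of $V_i$. The neighbors of this vertex in earlier layers are exactly the vertices of the sets $X_i$. Placing $V_j$ in class $c_j$ shows that the graph is $k$-colorable.

Independently for each $i$, the adversary chooses a uniformly random family of pairwise disjoint $M$-element sets $B_{j,a,i}\subseteq\{1,\dots,h_i\}$. The family has one set for each $j$ with $i\in I_j$ and each $a\le h_j$. These choices define vertices $v_{j,a}\in V_j$ recursively: $v_{j,a}$ has first entry $a$, and its set $X_i$ is $\{v_{i,a'}:a'\in B_{j,a,i}\}$.

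Let $N\ge\max\{1,\lambda\}$ be an integer. For $j=1,\dots,J$ in turn, the adversary gives $\ell_jN$ requests to each of $v_{j,1},\dots,v_{j,h_j}$. Let $U_t$ be the set of colors in use once all layers with $t_j\le t$ have been served.

Each requested vertex has at most one requested neighbor in later layers, so the requested vertices induce a forest. By the definition of a conflict, $\mathrm{Opt}\le tN$ at the time when $U_t$ is defined. This proves (3), and it implies $\eta\,\mathbb E|U_T|\le N/2$.

Let $p_j(f)$ be the fraction of the vertices $v_{j,1},\dots,v_{j,h_j}$ that receive the color $f$. Then $\sum_fp_j(f)=\ell_jN$. Define
$$P_j=\{f:p_j(f)\ge\eta\},\qquad F(s_j)=P_j\setminus\bigcup_{i\in I_j}P_i .$$
These sets satisfy (1), and $|P_j|\le TN/\eta$. Moreover,
$$\ell_jN\le|F(s_j)|+\eta|U_T|+\sum_{i\in I_j}\sum_{f\in P_i}p_j(f).$$

Fix $i\in I_j$, and condition on the random bits of the algorithm and on all requests up to and including layer $i$. This determines the colors in layer $i$, while each $B_{j,a,i}$ remains uniformly distributed. For $f\in P_i$, the vertex $v_{j,a}$ can receive $f$ only if none of its $M$ neighbors in layer $i$ holds $f$. This has probability at most $(1-\eta)^M$. Hence the double sum has expectation at most $J(TN/\eta)(1-\eta)^M\le N/2$, and (2) follows. ∎

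We now describe the charging. Let $X\subseteq[\frac12,1]$ be a finite set with weights $w_x\ge0$, not all zero. Put
$$W=\sum_{x\in X}w_x,\qquad \mu=\sum_{x\in X}w_xx,\qquad g_x(u,v)=\big(\min\{1,xv\}-(1-x)u\big)^+ .$$
As the proof below shows, each color has a favored class, which uses at most a fraction $g_x(u,v)$ of the value of the color at relative load $x$. Each other class uses at most $g_x(v,u)$. We call the weights *balanced* if the surplus left by the favored class pays for the other $n$ classes, that is, if
$$n\sum_{x\in X}w_x\,g_x(v,u)\ \le\ \sum_{x\in X}w_x\big(1-g_x(u,v)\big)\qquad\text{for all }0<u\le v. \tag{$*$}$$

**Lemma 2.** *If the weights are balanced, then every possibly randomized algorithm has competitive ratio at least $\frac{k\mu}{W}-\frac{4k+1}{\ln T}$ on $G_T$.*

*Proof.* Consider an $R$-competitive algorithm. Since $\mu\le W$, we may assume that $R\le k$ and apply Lemma 1. For real $t\in[1,T]$ and $x\in X$, let
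$$F_c(t,x)=F(c,\lceil t\rceil,\lfloor xt\rfloor),$$
where this set is empty if $\lfloor xt\rfloor=0$. Then $\mathbb E|F_c(t,x)|\ge(xt-2)N$.

For $f\in U_T$, let $\tau$ be the least index with $f\in U_\tau$, and put $b(f)=\max\{1,\tau-1\}$. If $f\in F_c(t,x)$, then $t\ge b(f)$. The *value* of $f$ is $W/b(f)$, and its *charge* is
$$\mathrm{ch}(f)=\sum_{c}\sum_{x\in X}w_x\int_1^T\mathbf 1[f\in F_c(t,x)]\,\frac{dt}{t^2}.$$

We first show that no color is charged more than its value. Fix $f$ and write $b=b(f)$. For each class $c$, let
$$d_c=\sup\Big(\{\tfrac12\}\cup\{(1-x)t: f\in F_c(t,x)\}\Big).$$
If $f\in F_c(t,x)\cap F_{c'}(t',x')$ with $c\ne c'$, the two states do not conflict, so $xt+x't'>t'$. Since also $xt\ge\frac12$, every pair $(t,x)$ with $f\in F_c(t,x)$ satisfies
$$(1-x)t\le d_c\qquad\text{and}\qquad xt\ge d_{c'}\ \text{ for all }c'\ne c.$$

The *favored* class is a class $o$ maximizing $d_o$. Put $u=b/d_o$ and $v=b/\max_{c\ne o}d_c$, so that $0<u\le v$. Substitute $s=b/t\le 1$ in the integral. Then $f\in F_o(t,x)$ implies $(1-x)u\le s\le xv$. For $c\ne o$, $f\in F_c(t,x)$ implies $(1-x)v\le s\le xu$. Thus, by $(*)$,
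$$\mathrm{ch}(f)\le\frac1b\sum_{x\in X}w_x\big(g_x(u,v)+n\,g_x(v,u)\big)\le\frac Wb .$$

It remains to sum over the colors. The expected total charge is at least
$$k\sum_{x\in X}w_x\int_1^T(xt-2)N\,\frac{dt}{t^2}\ \ge\ kN(\mu\ln T-2W).$$
For $y\geq1$, the colors with $b(f)\le y$ belong to $U_{\min\{T,\lfloor y\rfloor+1\}}$. Since $1/b=\int_b^\infty y^{-2}dy$, the expected total value is at most
$$WN\int_1^\infty\big(R\min\{T,y\}+R+1\big)\frac{dy}{y^2}=WN(R\ln T+2R+1).$$
Comparing the two bounds and using $R\le k$ proves the lemma. ∎

## 3 Coloring of $k$-Colorable Graphs

We begin with the negative result, for which four weights suffice.

**Lemma 3.** *For every $\varepsilon>0$, there is a finite $k$-colorable graph on which every possibly randomized algorithm has competitive ratio at least $R_k-\varepsilon$.*

*Proof.* Let $q=3n+1$ and $x^*=\frac{4n}{7n+1}\in[\frac12,\frac23)$. We use the following weights. For $n=1$, the last two points coincide and their weights are added.

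| $x$ | $1$ | $\frac23$ | $x^*$ | $\frac12$ |
|---|---|---|---|---|
| $w_x$ | $2q$ | $3q$ | $7n+1$ | $4q(n-1)$ |

Summing gives $W=2k(6k-5)$, $\mu=2(3k^2-2)$, and $W-\mu=2qn$. In particular, $k\mu/W=R_k$. By Lemma 2, we only need to verify $(*)$.

If $u>2$, then replacing $u$ by $2$ leaves each $g_x(v,u)$ unchanged and does not decrease any $g_x(u,v)$. We may therefore assume $u\le2$. Then $(1-x)u\le\min\{1,xv\}$ for all $x\in X$, and so
$$1-g_x(u,v)=(1-x)u+(1-xv)^+.$$
The right-hand side of $(*)$ thus equals $2qnu+S$, where
$$S=\sum_{x\in X}w_x(1-xv)^+ .$$

The left-hand side equals $nL$, where
$$L=\sum_{x\in X}w_x\,\psi(x)^+,\qquad\psi(x)=\min\{1,xu\}-(1-x)v .$$
The function $\psi$ is increasing, with $\psi(\frac12)\le0<\psi(1)$. We consider three cases.

*Case 1: $\psi(\frac23)\le0$.* Here $L=2q\,\psi(1)\le2qu$, so $nL\le 2qnu$.

*Case 2: $\psi(x^*)\le0<\psi(\frac23)$.* Here
$$L\le2q+3q\big(\tfrac23u-\tfrac13v\big)=2qu+2q\big(1-\tfrac v2\big).$$
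The weight at $\frac12$ is at least $2qn$: it is $8$ if $n=1$, and $4q(n-1)$ if $n\ge2$. Hence $S\ge2qn(1-\frac v2)$, and $nL\le2qnu+S$.

*Case 3: $\psi(x^*)>0$.* Split the weight $3q$ at $\frac23$ into parts $6n$ and $3n+3$. For the first part we bound $\min\{1,\frac23u\}$ by $1$, and for the second by $\frac23u$. This gives
$$
\begin{aligned}
L&\le2q+6n\big(1-\tfrac13v\big)+(3n+3)\big(\tfrac23u-\tfrac13v\big)+4nu-qv\\
&=12n+2+2qu-2qv .
\end{aligned}
$$
The second part and the weights at $x^*$ and $\frac12$ supply the surplus
$$
\begin{aligned}
S&\ge(3n+3)\big(1-\tfrac23v\big)+(7n+1-4nv)+4q(n-1)\big(1-\tfrac12v\big)\\
&=n(12n+2-2qv).
\end{aligned}
$$
Again, $nL\le2qnu+S$. ∎

Next, we show that Biased-Fit matches this bound.

**Lemma 4.** *On any $k$-colorable graph, the largest color used by Biased-Fit is at most $R_k\cdot\mathrm{Opt}+3(3k^2-2)$.*

*Proof.* Consider the $\ell$th request to a vertex $v$ of class $c$. Let $d$ be the largest load of a neighbor of $v$, or $0$ if there is none. Put $t=\ell+d\le\mathrm{Opt}$ and $m=\lceil t/D\rceil+2$.

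Call a color *safe* if it is eligible, lies on one of the first $m$ levels, and is held by no neighbor of $v$. Every color at a neighbor was eligible for one of that neighbor's at most $d$ requests. Hence the following colors on a level $b\le m$ are safe:

- the $3n$ private colors of $c$;
- the color biased towards $c$, if $d<Db\le\min\{t,2\ell\}$;
- the $n$ other biased colors, if $2d<Db\le\ell$;
- the $2n$ common colors, if $\frac32d<Db\le\min\{t,\frac32\ell\}$.

An interval $(y,z]$ contains at least $(z-y)^+-1$ integers. The number of safe colors is therefore at least $\Phi/D+6n-(3n+1)\ge\Phi/D$, where
$$\Phi=3nt+\big(\min\{t,2\ell\}-d\big)^++n(\ell-2d)^++2n\big(\min\{t,\tfrac32\ell\}-\tfrac32d\big)^+ .$$

*Case 1: $\ell\ge2d$.* Then $\Phi=3n(\ell+d)+\ell+n(\ell-2d)+n(2\ell-d)=D\ell$.

*Case 2: $d\le\ell<2d$.* Then $\Phi=3n(\ell+d)+\ell+3n(\ell-d)=D\ell$.

*Case 3: $\ell<d$.* Then $\Phi\ge3n(\ell+d)+2\ell-d=(3n+2)\ell+(3n-1)d\ge D\ell$.

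In each case there are at least $\ell$ safe colors, while $v$ holds only $\ell-1$ colors. Thus the request receives a color on one of the first $m$ levels. This color is at most $(3k^2-2)m\le R_kt+3(3k^2-2)$. ∎

Together, Lemmas 3 and 4 determine the ratio.

**Theorem 1.** *For every $k\ge2$, the optimal competitive ratio for online multi-coloring of $k$-colorable graphs is*
$$R_k=\frac{3k^2-2}{6k-5}.$$
*This holds for deterministic as well as randomized algorithms, and Biased-Fit is optimal.*

**Corollary 1.** *On bipartite graphs, Biased-Fit uses at most $\frac{10}{7}\mathrm{Opt}+30$ colors, and no algorithm has a competitive ratio below $\frac{10}{7}$.*

## 4 Coloring of Hexagonal Graphs

For hexagonal graphs, Theorem 1 gives the ratio $\frac{25}{13}\approx1.923$. One can do better, because a vertex has few neighbors, and these must spend part of their load on non-common colors. The same observation underlies the bound for Hybrid in [1].

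The difficult case is a vertex with three heavily loaded neighbors of the same class. Its other three neighbors are then lightly loaded, and Borrow-Fit lets the vertex borrow from their class.

**Theorem 2.** *On any hexagonal graph, the largest color used by Borrow-Fit is at most $\frac{15}{8}\mathrm{Opt}+180$.*

*Proof.* Let $\omega\le\mathrm{Opt}$ be the largest total load of a triangle at the end of the sequence, and let $m=\lceil\omega/48\rceil+1$. Since $90m\le\frac{15}{8}\omega+180$, it suffices to show that only the first $m$ levels are used.

Suppose that a request to a vertex $v$ of class $c$ receives a color above level $m$. All loads below refer to the moment just before this request. At that moment, every eligible color on the first $m$ levels is held by $v$ or by a neighbor of $v$.

Let $\ell$ be the load of $v$, and put $d=\omega-\ell$. The neighbors of $v$ form a 6-cycle $C$, whose classes we call $X$ and $Y$. Two adjacent vertices of $C$ have total load at most $d$. Let $y_1\ge\dots\ge y_6$ be the loads on $C$.

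For a vertex $u$ of $C$, consider the minimum load among $u$ and its two neighbors on $C$. Let $e_X$ and $e_Y$ be the largest such minimum over $u\in X$ and over $u\in Y$, respectively, and let $e=e_X+e_Y$. Finally, let $z$ be the number of colors held by $v$ that are owned by other classes, and let $\beta=\frac9{16}$. We use three facts.

*Fact 1: The neighbors of $v$ hold at most $e/12$ distinct colors owned by $c$.*

*Fact 2: If all $X$-vertices of $C$ have load at least $g$, and all $Y$-vertices of $C$ have load at most $r$, then $z\ge\frac1{12}\min\{\ell,g\}-\frac2{17}r-4$.*

*Fact 3: The neighbors of $v$ hold at most $\sum_{i=1}^6\beta^iy_i$ distinct common colors.*

*Proof of Fact 1.* Suppose that an $X$-vertex of $C$ holds a color on level $b$ lent by $c$. Then this vertex and its two neighbors on $C$ have load at least $24b$, so $b\le e_X/24$. There are two such colors per level. The same argument applies to $Y$.

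*Proof of Fact 2.* The colors lent to $c$ by $Y$ are eligible on all levels $b\le\min\{\ell,g\}/24$. These levels are at most $m$, since $\ell+g\le\omega$. Among the neighbors of $v$, only $Y$-vertices can hold these colors. A vertex holding a color on level $b$ also holds all $17(b-1)$ private colors of its class on lower levels. Hence $v$ holds both of the lent colors on every level $b$ with $\frac r{17}+1<b\le\min\{\ell,g\}/24$.

*Proof of Fact 3.* Order the neighbors as $u_1,\dots,u_6$ by the highest level $b_i$ on which they hold a common color, with $b_i=0$ if there is none. Let $B_i$ be the number of distinct common colors held by $u_1,\dots,u_i$, with $B_0=0$. Then $B_i\le27b_i$, so $u_i$ holds at least $21b_i\ge\frac79B_i$ non-common colors. Therefore
$$B_i\le B_{i-1}+\mathrm{load}(u_i)-\tfrac79B_i,$$
that is, $B_i\le\beta\,(B_{i-1}+\mathrm{load}(u_i))$. The resulting bound on $B_6$ is largest when the largest loads receive the largest coefficients. This proves the fact.

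Let $a$ be the number of non-common colors held by $v$. By Fact 1,
$$\ell\ge a\ge21m-\tfrac1{12}e+z. \tag{1}$$
The number of eligible common colors on the first $m$ levels is
$$27\min\{m,\lfloor a/21\rfloor\}\ \ge\ 27m-\tfrac97\cdot\tfrac1{12}e-27 .$$
Combining this with (1) and Fact 3, we obtain
$$\ell\ge48m+z-Q-27,\qquad\text{where }\ Q=\sum_{i=1}^6\beta^iy_i+\tfrac4{21}e .$$
We will prove that
$$Q\le d+z+4. \tag{2}$$
This gives $\omega=\ell+d\ge48m-31>\omega$, a contradiction.

To bound $Q$, we slice the loads by height. Let $\sigma_i=\beta+\dots+\beta^i$, with $\sigma_0=0$. For a set $S$ of vertices of $C$, let $\chi(S)\in\{0,1,2\}$ be the number of classes containing the middle one of three consecutive vertices of $C$ that all lie in $S$. Define
$$\varphi(S)=\sigma_{|S|}+\tfrac4{21}\chi(S).$$
If $S_s$ is the set of vertices of $C$ with load greater than $s$, then
$$Q=\int_0^d\varphi(S_s)\,ds=\int_0^{d/2}\big(\varphi(S_s)+\varphi(S_{d-s})\big)\,ds .$$

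Fix $s<d/2$, and write $S=S_s$ and $H=S_{d-s}\subseteq S$. No neighbor on $C$ of a vertex in $H$ belongs to $S$, since the two loads would sum to more than $d$. In particular, $H$ is independent and $\chi(H)=0$. We have $\sigma_1=0.5625$, $\sigma_2<0.879$, $\sigma_3<1.057$, $\sigma_4<1.157$, $\sigma_6<\frac97$, and $\frac4{21}<0.1905$. This gives the following bounds on the integrand.

| Size of $H$ | Size of $S$ | $\chi(S)$ | Upper bound on $\varphi(S)+\varphi(H)$ |
|---|---|---|---|
| $0$ | at most $6$ | at most $2$ | $\sigma_6+\frac8{21}<\frac53$ |
| $1$ | at most $4$ | at most $1$ | $\sigma_4+\frac4{21}+\sigma_1<1.91$ |
| $2$ | at most $3$ | $0$ | $\sigma_3+\sigma_2<2$ |
| $3$ | $3$ | $0$ | $2\sigma_3<2.114$ |

*Case 1: Both $X$ and $Y$ contain a vertex of $C$ with load at most $d/2$.* Then $|H|=3$ never occurs. The integrand is at most $2$, so $Q\le d$, and (2) holds.

*Case 2: The three vertices of $C$ in one class, say $X$, have load greater than $d/2$.* Let $g$ be the smallest of their loads, and let $r$ be the largest load of a $Y$-vertex of $C$. Then $g+r\le d$, so $r<d/2$, and $H$ never contains a $Y$-vertex.

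We can have $|H|=3$ only if $s>d-g$. If $s<r$, then $S$ contains a $Y$-vertex, which excludes two $X$-vertices from $H$, and so $|H|\le1$. Using $g-\frac d2\le\frac12(g-r)$, we get
$$Q\le d+0.114\big(g-\tfrac d2\big)-0.09\,r\le d+0.057\,g-0.147\,r .$$

Any three consecutive vertices of $C$ include a $Y$-vertex, so $e\le2r$. Since $21m\ge\frac7{16}(\ell+d)$, inequality (1) yields
$$\ell\ge\tfrac7{16}(\ell+g+r)-\tfrac16r\ge\tfrac7{16}(\ell+g).$$
Thus $\ell\ge\frac79g$. By Fact 2,
$$z+4\ge\tfrac7{108}g-\tfrac2{17}r\ge0.057\,g-0.147\,r ,$$
and (2) holds in this case as well. ∎

## 5 Open Problems

For hexagonal graphs, the optimal ratio is now known to lie between $\frac32$ and $\frac{15}{8}$, and its exact value remains open. We have not optimized the parameters of Borrow-Fit, but we expect that a substantial improvement needs a different algorithm.

The graphs in Lemma 1 have very large degrees. It would be interesting to know how the optimal ratio depends on the maximum degree, and what it is for planar graphs, where Theorem 1 gives the upper bound $\frac{46}{19}$.
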